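\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Smooth additive entanglement monotones\\ are sums of Coxeter entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive entanglement monotone is a real function on pure states of
$q$ parties that is additive under tensor products and does not increase
under local operations and classical communication (LOCC).
Contracting copies of a state $\psi$ along the Cayley graph $G$ of a finite
Coxeter group gives a polynomial $Z_G(\psi)$, and $-\log Z_G$ is known to be
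such a function. We prove that the smooth additive monotones are exactly the sums
\[
  -\sum_G c_G\log Z_G
\]
over these graphs with nonnegative, rapidly decreasing coefficients.
We also determine which real linear combinations of logarithms of arbitrary
trace invariants are monotone. This answers, for additive LOCC monotones,
a question of Carrozza, Chevrier and Lionni.
\end{abstract}

\vspace{0.4cm}

\noindent
Fix the number of parties $q\ge2$. A \emph{tensor} is an element of
$\mathbb{C}^{d_1}\otimes\cdots\otimes\mathbb{C}^{d_q}$, where the dimensions are
arbitrary, and a \emph{state} is a tensor of norm $1$.
Two tensors are \emph{equivalent} if isometries of the $q$ factors take them
to the same tensor. The product $x\otimes y$ and the direct sum $x\oplus y$
are formed party by party.

We write $\psi\to\psi'$ if LOCC can turn $\psi$ into $\psi'$ with certainty.
This refers to a finite protocol in which each step is a measurement by one
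party, chosen according to the earlier outcomes and given by operators $K_a$
with $\sum_aK_a^*K_a=I$. Every branch of positive probability must end in a
state equivalent to $\psi'$. An \emph{additive monotone} is a real function
$E$ on states such that
\[
  E(\psi\otimes\psi')=E(\psi)+E(\psi'),
  \qquad
  \psi\to\psi'\ \Longrightarrow\ E(\psi)\ge E(\psi').
\]
It is \emph{smooth} if it is $C^\infty$ on the unit sphere of each space
$\mathbb{C}^{d_1}\otimes\cdots\otimes\mathbb{C}^{d_q}$.

By a \emph{graph} we mean a finite bipartite multigraph with edges colored
$1,\ldots,q$, in which every vertex meets exactly one edge of each color.
Isomorphisms preserve the colors. If $G$ has $2n_G$ vertices, place a tensor
$x$ at the $n_G$ vertices of one side and $\bar x$ at the others, and contract
the $i$th indices along each edge of color $i$. The result $Z_G(x)$ is called a
\emph{trace invariant}, or \emph{multi-invariant}. It is multiplicative under
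$\otimes$, and it is additive under $\oplus$ when $G$ is connected.
Exchanging the sides conjugates it. For a state $\psi$ with $Z_G(\psi)\ne0$, put
\[
  S_G(\psi)\;=\;-\log|Z_G(\psi)|\,.
\]
Let $(W,S)$ be a finite Coxeter system with $|S|\ge2$, and let $i\mapsto r_i$
map $\{1,\ldots,q\}$ onto $S$. The graph on $W$ whose edges of color $i$ are the
pairs $\{w,wr_i\}$ is a \emph{Coxeter graph}, and we call its $S_G$ a
\emph{Coxeter entropy}. Let $\cC$ be the set of Coxeter graphs up to isomorphism.

For two parties, the Coxeter entropies are multiples of the R\'enyi entropies
of integer order. For more parties, few additive monotones are known
(see \cite{Vrana}), while many candidates have been built from trace invariants.
These include the R\'enyi multi-entropies \cite{GKS} and the signed combinations
studied in \cite{Gadde}. Gadde, Jain and Kulkarni \cite{GJK} found a sufficient
condition for monotonicity, called edge-convexity. Gadde and Jain \cite{GJ}
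proved that the connected graphs on more than two vertices which satisfy this
condition are precisely the Coxeter graphs.
Carrozza, Chevrier and Lionni \cite{CCL} showed that every $S_G$ is monotone
under local operations without communication. They asked how trace invariants
should be combined to give monotones, in particular for LOCC
\cite[Section~1, question~(ii)]{CCL}.

We answer this question for additive LOCC monotones. In our main result,
$E$ is not assumed to have anything to do with polynomials or graphs.

\begin{theorem}\label{th:main}
A function $E$ is a smooth additive monotone if and only if
\[
  E\;=\;\sum_{G\in\cC}c_G\,S_G\,,
\]
where $c_G\ge0$ and $\sum_{G\in\cC}c_G\,n_G^{\,k}<\infty$ for every $k$.
\end{theorem}

For example, when $q=3$ the terms come from the R\'enyi entropies of single
parties, the even Schatten norms of realigned two-party marginals
($W=I_2(m)\times A_1$), and the finitely many graphs of types
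$A_3$, $B_3$ and $H_3$.

A trace invariant may vanish, so a signed combination of the functions $S_G$
need not be defined at all states. The second result covers this case.

\begin{theorem}\label{th:finite}
Let $G_1,\ldots,G_m$ be pairwise non-isomorphic connected graphs, each on more
than two vertices, and let $c_1,\ldots,c_m$ be nonzero reals.
Then $\sum_jc_jS_{G_j}$ is nonincreasing under all conversions $\psi\to\psi'$
between states where it is defined if and only if every $c_j$ is positive and
every $G_j$ is a Coxeter graph.
\end{theorem}

Thus a failure of monotonicity can never be repaired by adding other trace
invariants' logarithms. For instance, for $q\ge3$ no monotone combination involves
the R\'enyi multi-entropy of order $n\ge3$. All two-colored cycles of its graph
have length $2n$, whereas the diagram of a finite Coxeter group has no triangle.
Smoothness cannot be omitted from Theorem~\ref{th:main}, as the R\'enyi entropies
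of noninteger order show. We do not classify the nonsmooth monotones.

The Coxeter groups enter the proof through an idea of Sidorenko
\cite{Sidorenko}. To show that weakly norming graphs are edge-transitive, he
perturbed a H\"older inequality in opposite directions on two edges, and found
that all edges contribute equally to the first derivative.
We use this to pass from an inequality for a sum over edges to an inequality
for each edge, which then yields a reflection in that edge.
To reach a single trace invariant from an arbitrary smooth monotone, we write
the monotone as an integral of elementary ones and expand it at a product state.

Two known theorems will be used. The first follows from
\cite[Theorem~1.1]{GJ} and the edge-convexity criterion of \cite{GJK}.

\begin{theorem}[\cite{GJ,GJK}]\label{th:GJ}
If $G\in\cC$, then $Z_G\ge0$, and $1-Z_G^{1/n_G}$ does not increase on average
under LOCC. In particular, $\psi\to\psi'$ implies $Z_G(\psi)\le Z_G(\psi')$.
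\end{theorem}

The second concerns a commutative semiring with a preorder $\succeq$ that is
compatible with addition and multiplication. An element $u\succeq1$ is
\emph{power universal} if, whenever $x\succeq y$, there is $k$ with
$yu^k\succeq x$.

\begin{theorem}[{\cite[Theorem 8.6]{Fritz}, see also \cite{FFHT}}]\label{th:Fritz}
Let $\cS$ be such a semiring, with a power universal element $u$.
Let $N:\cS\to\R_+$ be a surjective homomorphism that vanishes only at $0$.
Assume that $N(x)=N(y)$ if and only if $x$ and $y$ are joined by a chain in which
consecutive elements are comparable.
Let $x$ be power universal, let $N(y)=1$, and suppose that
\begin{itemize}
\item[(i)] $\log\varphi(x)/\log\varphi(u)>\log\varphi(y)/\log\varphi(u)$ for every
homomorphism $\varphi$ from $\cS$ to $(\R_+,+,\cdot)$ or to $(\R_+,\max,\cdot)$
that preserves or reverses the order, vanishes only at $0$, and has
$\varphi(u)\ne1$;
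\item[(ii)] $D(x)>D(y)$ for every order-preserving additive map $D:\cS\to\R$
with $D(u)=1$ and $D(ab)=D(a)N(b)+N(a)D(b)$.
\end{itemize}
Then $xz\succeq yz$ for some $z\ne0$.
\end{theorem}

From now on, $\cS$ is the semiring of equivalence classes of tensors under
$\oplus$ and $\otimes$, as in \cite{JV}. Let $[t]$ be the class of product
tensors of squared norm $t$. Put $\one=[1]$, let $u_m$ be the direct sum of $m$
copies of $[1/m]$, and let $u=u_2$ (the GHZ state).
Write $x\succeq y$ if $x=y=0$, or if $\|x\|=\|y\|>0$ and
$x/\|x\|\to y/\|y\|$. We extend additive monotones to nonzero tensors by
$E(x)=E(x/\|x\|)$.

The $i$th \emph{marginal} of $x$ is $\rho_i(x)=\operatorname{Tr}_i\,xx^*$,
a matrix acting on the other $q-1$ factors. Tensors with the same $i$th marginal
are equivalent. Every real positive semidefinite matrix on these factors is the
marginal of a real tensor. The following facts are standard.

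\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] If $x\succeq y$, then $x\otimes z\succeq y\otimes z$ and
$x\oplus z\succeq y\oplus z$.
\item[(b)] For each space there is $k$ such that all its states satisfy
$u^{\otimes k}\succeq\psi\succeq\one$.
\item[(c)] If $\rho_i(x)=\sum_a\lambda_aU_a\rho_i(y)U_a^*$ is a convex combination,
where each $U_a$ is a product of unitaries of the parties other than $i$,
then $x\succeq y$.
\item[(d)] If $\rho_i(x)=\frac12(\rho_i(x_0)+\rho_i(x_1))$, then
$x\oplus x\succeq x_0\oplus x_1$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf{Proof}]
The first part of (a) is clear. For the second, run the same protocol with each
$K_a$ replaced by $K_a\oplus\sqrt{p_a}\,I$, where $p_a$ is the conditional
probability of that outcome in the original protocol.
For (b), turn copies of $u$ into Bell pairs, and let one party prepare $\psi$ and
teleport it. Measuring all parties in a basis gives $\psi\succeq\one$.
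In (c), $x$ is equivalent to $\sum_a\sqrt{\lambda_a}\,(U_ay)\otimes|a\rangle$,
where the last factor belongs to party $i$, who measures it.
Part (d) follows from (c), with the unitary that exchanges the two summands.
\end{proof}

Part (c) also shows that $u_m\succeq u_l$ for $m\ge l$, and that
$[p]\oplus[1-p]$ increases with $p$ on $[0,\frac12]$.

For each color $i$, the invariant $Z_G(x)$ is a homogeneous polynomial of degree
$n_G$ in $\rho_i(x)$. Call a connected graph with $n_G\ge2$
\emph{marginally convex} if, for every $i$ and in all dimensions, this polynomial
is convex on the real positive semidefinite matrices.
For an edge $f$ and real tensors $x,y$ in the same space, let $K_f(x,y)$ be the
contraction of $G$ with $y$ at both ends of $f$ and $x$ at all other vertices.

\begin{lemma}\label{lem:edge}
If $G$ is marginally convex, then $K_f(x,y)$ depends on $f$ only through its color,
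and $K_f(x,y)\ge0$.
\end{lemma}

\begin{proof}[\bf{Proof}]
Let $n=n_G$ and fix a color $i$. For real symmetric matrices
$\sigma_1,\ldots,\sigma_n$, let $Z(\sigma_1,\ldots,\sigma_n)$ be the contraction in
which $\sigma_l$ replaces the two tensors on the $l$th edge of color $i$.
Put $Z(\sigma)=Z(\sigma,\ldots,\sigma)$.

We first derive a H\"older inequality by Hatami's tensor power argument
\cite{Hatami}. Let $\sigma_1,\ldots,\sigma_n$ be positive semidefinite with
$Z(\sigma_l)=1$. The multilinear expansion of $Z(\sum_l\sigma_l^{\otimes2N})$
consists of $2N$th powers of real numbers. Together with convexity, this gives
\[
  Z(\sigma_1,\ldots,\sigma_n)^{2N}
  \;\le\;Z\Big(\sum_l\sigma_l^{\otimes2N}\Big)\;\le\;n^n .
\]
Letting $N\to\infty$ and rescaling, we obtain
\begin{equation}\label{eq:holder}
  |Z(\sigma_1,\ldots,\sigma_n)|\;\le\;\prod_lZ(\sigma_l)^{1/n}
\end{equation}
for positive semidefinite matrices with $Z(\sigma_l)>0$.

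The next step is that of \cite[Lemma~6]{Sidorenko}.
Let $\rho$ be positive definite with $Z(\rho)>0$, and let $\sigma$ be symmetric.
Let $a_l$ be the value of $Z$ with $\sigma$ in position $l$ and $\rho$ elsewhere.
Apply \eqref{eq:holder} to
$(\rho+\varepsilon\sigma,\rho-\varepsilon\sigma,\rho,\ldots,\rho)$. The result is
\[
  Z(\rho)+(a_1-a_2)\varepsilon+O(\varepsilon^2)\;\le\;Z(\rho)+O(\varepsilon^2)
\]
for small $\varepsilon$ of both signs. Hence $a_1=a_2$, and likewise all $a_l$
are equal. These are polynomial identities in $\rho$. They hold on an open set,
which is nonempty because $Z_G(\one)=1$, so they hold for all symmetric $\rho$.
Taking $\rho=\rho_i(x)$ and $\sigma=\rho_i(y)$, we see that $K_f(x,y)$ has the same
value $K$ for all edges $f$ of color $i$.

Since $G$ is connected and $n\ge2$, there is a color $j$ for which the number $p$
of edges of color $i$ parallel to an edge of color $j$ is less than $n$.
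Give parties $i$ and $j$ an extra two-dimensional factor, and put
\[
  \chi_\pm=x\otimes|0\rangle_i\pm\varepsilon\,y\otimes|1\rangle_i\,,\qquad
  \omega=x\otimes|0\rangle_i|0\rangle_j+\varepsilon\,y\otimes|1\rangle_i|1\rangle_j\,.
\]
In a nonzero term of $Z_G(\chi_\pm)$, the vertices that receive $y$ form a union of
edges of color $i$. In a nonzero term of $Z_G(\omega)$, they also form a union of
edges of color $j$. Therefore
\[
  Z_G(\chi_\pm)=Z_G(x)+nK\varepsilon^2+O(\varepsilon^4),\qquad
  Z_G(\omega)=Z_G(x)+pK\varepsilon^2+O(\varepsilon^4).
\]
As $\rho_j(\omega)$ is the average of $\rho_j(\chi_+)$ and $\rho_j(\chi_-)$,
convexity for the color $j$ gives $pK\le nK$. So $K\ge0$.
\end{proof}

Write $s_iv$ for the neighbor of $v$ along color $i$. A \emph{weak map} from $G'$
to $G$ is a map $\theta$ of the vertex sets with
$\theta(s_iv)\in\{\theta(v),s_i\theta(v)\}$ for all $v$ and $i$.
It does not increase distances, and a bijective weak map is an isomorphism.
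Give party $i$ an orthonormal basis indexed by the edges of color $i$ in $G$.
For a vertex $v$ of $G$, let $\delta_v$ be the product of the $q$ basis vectors
indexed by the edges at $v$. If $\delta_{\theta(v)}$ is placed at each vertex $v$
of $G'$, then the contraction equals $1$ when $\theta$ is a weak map, and $0$
otherwise.

The next proof uses these tensors to find foldings in the sense of Tits.
Maps that preserve distances from marked vertices were used in a related way
in \cite{KMPW}.

\begin{lemma}\label{lem:coxeter}
Every marginally convex graph is a Coxeter graph.
\end{lemma}

\begin{proof}[\bf{Proof}]
Fix an edge $f=\{a,b\}$. Let $L$ be the set of vertices closer to $a$ than to $b$,
and let $R$ be the set of those closer to $b$. As $G$ is bipartite, these sets
partition the vertices. Let $h(v)$ be the distance from $v$ to $\{a,b\}$, and put
\[
  x=\sum_v\lambda^{h(v)}\delta_v\,,\qquad y=\xi\,\delta_a+\eta\,\delta_b\,.
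\]
Then $K_f(x,y)$ is a sum over the weak maps $\theta:G\to G$ with
$\theta(a),\theta(b)\in\{a,b\}$, and the exponent of $\lambda$ in the term of
$\theta$ is $\sum_vh(\theta(v))$. Each such map satisfies $h(\theta(v))\le h(v)$.
Divide by $\lambda^{\sum_vh(v)}$ and let $\lambda\to\infty$.
By Lemma~\ref{lem:edge},
\[
  A\xi^2+B\xi\eta+C\eta^2\;\ge\;0\qquad\text{for all real }\xi,\eta.
\]
Here $A$ counts the weak maps that preserve $h$ and send both $a$ and $b$ to $a$,
$C$ counts those sending both to $b$, and $B$ counts those that permute $a$ and $b$.
The identity shows that $B\ge1$, so $A$ and $C$ are positive.
Choose a map $\theta$ counted by $A$ and a map $\theta'$ counted by $C$.

The ends of an edge inside $L$ or inside $R$ have different values of $h$.
Hence $\theta(s_iv)=s_i\theta(v)$ on every such edge, and the same holds for
$\theta'$. A shortest path from $a$ to a vertex of $L$ stays in $L$, so $\theta$ is
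the identity on $L$. The distance from $\theta(v)$ to $a$ is at most
$h(v)=h(\theta(v))$, so the image of $\theta$ lies in $L$.
If now $v\in L$ and $w=s_iv\in R$, then $\theta(w)\in\{v,w\}\cap L$, that is,
$\theta(w)=v$. By symmetry, $\theta'(v)=w$.

Let $\pi$ be equal to $\theta'$ on $L$ and to $\theta$ on $R$. We have shown that
$\pi$ commutes with every $s_i$, maps $L$ to $R$ and $R$ to $L$, and reverses every
edge between them. In a connected graph, a map commuting with all $s_i$ is
determined by one of its values. Thus $\pi^2$ is the identity, and $\pi$ is an
automorphism.

Since every edge is reversed by an automorphism, the group
$W=\operatorname{Aut}(G)$ acts transitively on the vertices. It also acts freely.
Fix a vertex $o$, let $r_i$ be the automorphism reversing the edge of color $i$ at
$o$, and identify $w\in W$ with $w(o)$. The edges of color $i$ become the pairs
$\{w,wr_i\}$, and the set $S=\{r_1,\ldots,r_q\}$ of involutions generates $W$.
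For $r\in S$, let $P_r$ be the set $L$ constructed for $a=1$ and $b=r$. Then
$1\in P_r$, the sets $P_r$ and $rP_r$ are disjoint, and
\[
  w\in P_r\,,\quad r'\in S,\quad wr'\notin P_r\quad\Longrightarrow\quad rw=wr' .
\]
By \cite[Chapter~IV, \S1.7, Proposition~6]{Bourbaki}, these three properties imply
that $(W,S)$ is a Coxeter system. Finally, $|S|\ge2$ because $|W|\ge4$.
\end{proof}

\begin{proof}[\bf{Proof of Theorem~\ref{th:finite}}]
Sufficiency follows from Theorem~\ref{th:GJ}. For necessity, write $Z_j=Z_{G_j}$.
It is enough to show that $c_1>0$ and that $G_1$ is marginally convex.

We begin with a version of Lov\'asz's linear independence argument \cite{Lovasz}.
Let $x=\sum_v\xi_v\delta_v$, summed over the vertices of $G_1$, with real $\xi_v$.
The coefficient of $\prod_v\xi_v$ in $Z_j(x)$ is the number of isomorphisms from
$G_j$ to $G_1$. By interpolation, it is a rational combination, independent of $j$,
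of values of $Z_j$ at integer points. Clear the denominators and collect the
positive and negative terms into direct sums. This gives real tensors $y,z$ with
\[
  Z_1(y)>Z_1(z),\qquad Z_j(y)=Z_j(z)\quad(j\ne1).
\]
After adding many direct summands $\one$ to both, we may assume that $Z_j(z)>0$
for all $j$.

Let $x,x_0,x_1$ be real tensors as in Lemma~\ref{lem:basic}(d), and put
$\Delta_j=Z_j(x_0)+Z_j(x_1)-2Z_j(x)$. Multiply the relation
$x\oplus x\succeq x_0\oplus x_1$ by $y^{\otimes N}$, and add $M$ copies of
$z^{\otimes N}$ to both sides. For large $M$, all $Z_j$ are positive on both sides,
and monotonicity gives
\[
  \sum_jc_j\log
  \frac{MZ_j(z)^N+\big(Z_j(x_0)+Z_j(x_1)\big)Z_j(y)^N}
       {MZ_j(z)^N+2Z_j(x)Z_j(y)^N}\;\ge\;0 .
\]
Multiplying by $M$ and letting $M\to\infty$, we get
$\sum_jc_j\Delta_j\,(Z_j(y)/Z_j(z))^N\ge0$. Letting $N\to\infty$, we get
$c_1\Delta_1\ge0$. For $x_0=0$, $x_1=\one$ and $x=[1/2]$ we have $\Delta_1>0$, so
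$c_1>0$. Hence $\Delta_1\ge0$ in all cases, and Lemma~\ref{lem:coxeter} applies.
\end{proof}

For $0<p<1$, let
\[
  H_\alpha(p)\;=\;\frac{\log\big(p^\alpha+(1-p)^\alpha\big)}{1-\alpha}
\]
be the binary R\'enyi entropy, extended continuously to $\alpha\in[0,\infty]$.
For $p\ne\frac12$, it is strictly decreasing in $\alpha$.
The following representation is obtained by the method of Mu, Pomatto, Strack and
Tamuz \cite{MPST}. See \cite{Haapasalo} for an abstract version.

\begin{lemma}\label{lem:integral}
There are a set $T$ of additive monotones, compact under pointwise convergence,
and a continuous function $\alpha:T\to[0,\infty]$ with the following properties.
\begin{itemize}
\item[(a)] $e([p]\oplus[1-p])=H_{\alpha(e)}(p)$ for all $e\in T$ and $0<p<1$.
\item[(b)] If $\alpha=\alpha(e)\in(1,\infty)$, then
\[
  \varphi_e(x)=\|x\|^{2\alpha}\exp\big((1-\alpha)e(x)\big),\qquad\varphi_e(0)=0,
\]
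is a homomorphism from $\cS$ to $(\R_+,+,\cdot)$.
\item[(c)] Every additive monotone has the form $E(x)=\int_Te(x)\,d\mu(e)$ for a
finite nonnegative Radon measure $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf{Proof}]
By Lemma~\ref{lem:basic}(a,b), Theorem~\ref{th:Fritz} applies to $\cS$ with
$N(x)=\|x\|^2$ and the GHZ state $u$. For $\varphi$ and $D$ as in that theorem,
the functions $\log2\cdot\log\varphi(\psi)/\log\varphi(u)$ and
$\log2\cdot D(\psi)$ are additive monotones with value $\log2$ at $u$.
Call them \emph{elementary}, and let $T$ be their closure under pointwise
convergence. It consists of additive monotones, and it is compact by
Lemma~\ref{lem:basic}(b).

Suppose that $e$ comes from $\varphi$. The function $t\mapsto\varphi([t])$ is
positive and multiplicative on $(0,\infty)$. For $0<t<1$,
\[
  \varphi([t])\;\le\;\varphi([t]\oplus[1-t])\;\le\;\max\{1,\varphi(u)\}.
\]
Hence $\varphi([t])=t^\beta$ for some $\beta\ge0$.
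If the target is $(\R_+,+,\cdot)$, then $\varphi(u)=2^{1-\beta}$, so $\beta\ne1$.
In this case (a) holds with $\alpha=\beta$, and $\varphi$ is given by the formula
in (b). If the target is $(\R_+,\max,\cdot)$, then $\varphi(u)=2^{-\beta}$, so
$\beta>0$ and (a) holds with $\alpha=\infty$.

Suppose that $e$ comes from $D$. Comparing powers of $u_m$ with powers of $u$ gives
$e(u_m)=\log m$. Let $p=l/m$ with $0<l<m$, and apply $D$ to
\[
  u_m\;=\;\big([p]\otimes u_l\big)\oplus\big([1-p]\otimes u_{m-l}\big).
\]
We obtain $e([p]\oplus[1-p])=\log m-p\log l-(1-p)\log(m-l)=H_1(p)$.
Monotonicity in $p$ on $[0,\frac12]$ extends this to irrational $p$.
So (a) holds with $\alpha=1$.

For any $e\in T$, define $\alpha(e)$ by
$e([\frac13]\oplus[\frac23])=H_{\alpha(e)}(\frac13)$. This function is continuous,
and (a) passes to the closure. If $1<\alpha(e)<\infty$, then all elementary
monotones near $e$ come from homomorphisms to $(\R_+,+,\cdot)$.
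So (b) passes to the closure as well.

For (c), let $\widehat\psi\in C(T)$ be the function $e\mapsto e(\psi)$.
A rational combination of such functions can be written as
$(\widehat\psi-\widehat{\psi'})/l$ with $l$ a positive integer. If it is positive
on $T$, then Theorem~\ref{th:Fritz} applies to $\psi\otimes u$ and
$\psi'\otimes u$, and gives $E(\psi)\ge E(\psi')$.
Now add small multiples of the positive constant function $\widehat u$, and
approximate real coefficients by rational ones. It follows that
\[
  \sum_ja_j\widehat{\psi_j}\ge0\ \text{ on }T
  \quad\Longrightarrow\quad\sum_ja_jE(\psi_j)\ge0
\]
for all real $a_j$. Thus $\widehat\psi\mapsto E(\psi)$ defines a positive linear
functional on a subspace of $C(T)$ containing the constants. The Hahn--Banach and
Riesz representation theorems provide $\mu$.
\end{proof}

The last lemma is needed only to differentiate the series in
Theorem~\ref{th:main}. Its proof is the folding argument of Conlon and Lee \cite{CL}.

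\begin{lemma}\label{lem:derivatives}
For $G\in\cC$, the function $S_G$ is a smooth additive monotone.
On the unit sphere of a fixed space, $S_G=O(n_G)$, and the derivatives of $S_G$ of
order $k\ge1$ are $O(n_G^{\,k})$, uniformly in $G$.
\end{lemma}

\begin{proof}[\bf{Proof}]
Let $n=n_G$. We have $Z_G(u)=2^{1-n}$. By Theorem~\ref{th:GJ} and
Lemma~\ref{lem:basic}(b), there is $c>0$, depending only on the space, such that
\begin{equation}\label{eq:bounds}
  c\,\|x\|\;\le\;Z_G(x)^{1/2n}\;\le\;\|x\| .
\end{equation}
This proves all assertions except the bound on derivatives.

Take a finite set of tensors with $Z_G=1$. Among the assignments of these tensors
to the vertices (conjugated on one side, as usual), choose one whose contraction
has the largest modulus. For $r\in S$, let $\theta_r(w)$ be the shorter of $w$ and
$rw$. The set of elements fixed by $\theta_r$ is joined to its complement only by
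edges of the form $\{w,rw\}$. The Cauchy--Schwarz inequality across these edges
shows that a maximizing assignment remains maximizing when composed with
$\theta_r$. A long enough composition of the maps $\theta_r$, cycling through $S$,
sends all of $W$ to $1$. So a constant assignment is maximizing, and the maximum
is $1$.

After rescaling, the contraction of any tensors $x_w$ has modulus at most
$\prod_wZ_G(x_w)^{1/2n}$. By \eqref{eq:bounds}, for unit tensors $x,y$ the $k$th
derivative of $Z_G(x+ty)/Z_G(x)$ at $t=0$ has modulus at most $(2n/c)^k$.
The chain rule and polarization give the required bound for $\log Z_G$.
\end{proof}

\begin{proof}[\bf{Proof of Theorem~\ref{th:main}}]
Sufficiency follows from Lemma~\ref{lem:derivatives}.
Let $E$ be a smooth additive monotone, and take $\mu$ from
Lemma~\ref{lem:integral}. Put
\[
  g(p)\;=\;E([p]\oplus[1-p])\;=\;\int_TH_{\alpha(e)}(p)\,d\mu(e).
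\]

We first exclude $\alpha\le1$ and $\alpha=\infty$. The function $g(t^2)$ is smooth
and even near $t=0$, where it vanishes, so $g(p)=O(p)$. As $p\to0$, the ratio
$H_\alpha(p)/p$ tends to infinity for $\alpha\le1$, and to $\alpha/(\alpha-1)$ for
$1<\alpha<\infty$. By Fatou's lemma, $\mu\{\alpha\le1\}=0$, and
$\alpha/(\alpha-1)$ is integrable over $\{1<\alpha<\infty\}$.

Next, $g$ is smooth near $\frac12$ and symmetric about it, so $g'(\frac12)=0$.
For $p>\frac12$, the ratio $(\log2-H_\alpha(p))/(p-\frac12)$ lies in $[0,2]$.
As $p\downarrow\frac12$, it tends to $0$ for finite $\alpha$ and to $2$ for
$\alpha=\infty$. Dominated convergence gives $\mu\{\alpha=\infty\}=0$.

Put $d\nu=d\mu/(\alpha-1)$ on $\{1<\alpha<\infty\}$. Then
$\kappa=\int\alpha\,d\nu$ is finite, and so is $\nu$. By the definition of
$\varphi_e$,
\begin{equation}\label{eq:E}
  E(x)\;=\;\kappa\log\|x\|^2-\int\log\varphi_e(x)\,d\nu(e).
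\end{equation}
Since $\varphi_e(\one\oplus x)=1+\varphi_e(x)$, the function
\[
  F(x)\;=\;\int\log\big(1+\varphi_e(x)\big)\,d\nu(e)
  \;=\;\kappa\log(1+\|x\|^2)-E(\one\oplus x)
\]
is smooth on every space of tensors, including at $x=0$. Note that
$0\le\varphi_e(x)\le\|x\|^{2\alpha}$, because $e\ge0$, and that
$\varphi_e(tx)=|t|^{2\alpha}\varphi_e(x)$.

We claim that, for every integer $n\ge1$, the restriction of $\nu$ to
$\{\alpha\le n\}$ consists of finitely many atoms, at each of which
$\varphi_e=Z_G$ for some $G\in\cC$. This is trivial for $n=1$.
Let $n\ge2$, and assume the claim for $n-1$. The atoms already found contribute
smooth functions to $F$, so
\[
  F_n(x)\;=\;\int_{\alpha>n-1}\log\big(1+\varphi_e(x)\big)\,d\nu(e)
\]
is smooth. By dominated convergence,
\[
  F_n(t\one)\;=\;\int_{\alpha>n-1}\log(1+|t|^{2\alpha})\,d\nu\;=\;o(t^{2n-2})
\]
as $t\to0$. Being smooth and even in $t$, this function is $O(t^{2n})$.
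Fatou's lemma now shows that $\nu\{n-1<\alpha<n\}=0$. A further application of
dominated convergence gives, for every $x$,
\[
  \lim_{t\to0}\;t^{-2n}F_n(tx)\;=\;\int_{\alpha=n}\varphi_e(x)\,d\nu(e)\;=:\;P(x).
\]
By Taylor's theorem, $P$ is a homogeneous polynomial of degree $2n$ in $x$ and
$\bar x$ on each space. It takes equal values on equivalent tensors.

By Schur--Weyl duality (see \cite{GRB,CCL}), on each space we have
\begin{equation}\label{eq:P}
  P\;=\;\sum_Ga_GZ_G\,,
\end{equation}
where $a_G\in\mathbb{C}$, and $G$ runs over the finitely many graphs on $2n$
vertices, connected or not, with a chosen side. The coefficient vectors valid on
$(\mathbb{C}^d)^{\otimes q}$ form a nonempty affine space, which decreases with $d$
and hence stabilizes. So one choice of coefficients is valid for all tensors.

Let $e_0$ lie in the support of the restriction of $\nu$ to the compact set
$\{\alpha=n\}$. Suppose that $\varphi_{e_0}$ differs from every $Z_G$ in
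\eqref{eq:P}, and choose $x_G$ with $\varphi_{e_0}(x_G)\ne Z_G(x_G)$.
In the algebra of formal real linear combinations of tensors, with multiplication
$\otimes$, consider
\[
  w\;=\;\prod_G\Big(x_G\otimes x_G-2\operatorname{Re}Z_G(x_G)\cdot x_G
        +|Z_G(x_G)|^2\cdot\one\Big).
\]
Extend $P$, $\varphi_e$ and $Z_G$ linearly to this algebra. The functions
$\varphi_e$ and $Z_G$ remain multiplicative, and $Z_G(w)=0$ for every $G$ in
\eqref{eq:P}. Hence
\[
  \int_{\alpha=n}\varphi_e(w)^2\,d\nu(e)\;=\;P(w^2)\;=\;0 .
\]
However, $\varphi_e(w)$ is real and continuous in $e$, and
\[
  \varphi_{e_0}(w)\;=\;\prod_G|\varphi_{e_0}(x_G)-Z_G(x_G)|^2\;>\;0 .
\]
This contradicts the choice of $e_0$. So every point $e$ of the support has
$\varphi_e=Z_G$ for a graph $G$ with $n_G=n$. Since $\varphi_e$ determines $e$,
the support is finite.

Consider one such $G$. If it has $l$ components, then
$2^l=Z_G(\one\oplus\one)=\varphi_e(\one\oplus\one)=2$, so $G$ is connected.
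Since $e$ is monotone and $\alpha>1$, the function $\varphi_e$ reverses the order
$\succeq$. By Lemma~\ref{lem:basic}(d),
\[
  2Z_G(x)\;\le\;Z_G(x_0)+Z_G(x_1)
\]
whenever $\rho_i(x)$ is the average of $\rho_i(x_0)$ and $\rho_i(x_1)$.
Thus $G$ is marginally convex, and $G\in\cC$ by Lemma~\ref{lem:coxeter}.
The claim is proved.

Let $c_G$ be the mass of the atom corresponding to $G$, or $0$ if there is none.
For states, \eqref{eq:E} now reads $E=\sum_{G\in\cC}c_GS_G$, and
$\sum c_Gn_G=\kappa<\infty$.

It remains to prove the rapid decrease. Evaluating \eqref{eq:E} at
$[\exp\tau]\oplus[\exp(-\tau)]$ shows that
\[
  \Phi(\tau)\;=\;\sum_Gc_G\log\cosh(n_G\tau)
  \;=\;\sum_Gc_G\int_0^\infty\frac{1-\cos(n_G\tau\xi)}{\xi\sinh(\pi\xi/2)}\,d\xi
\]
is smooth. The second equality follows from
$\int_0^\infty\sin(\tau\xi)/\sinh(\pi\xi/2)\,d\xi=\tanh\tau$.
Up to sign, the central difference of $\Phi$ at $0$ of order $2k$ and step $h$ is
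\[
  \sum_Gc_G\int_0^\infty
  \frac{\big(2\sin(n_Gh\xi/2)\big)^{2k}}{\xi\sinh(\pi\xi/2)}\,d\xi\,.
\]
By smoothness, this is $O(h^{2k})$. Dividing by $h^{2k}$ and applying Fatou's lemma,
we conclude that $\sum_Gc_Gn_G^{2k}<\infty$ for every $k\ge1$.
\end{proof}

\end{document}
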